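# A Berry–Esseen theorem of order 1/n for the Wishart distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak X$ be a normalized sum of $n$ independent centered $\nu\times d$ random matrices with covariance $I_\nu\otimes\Sigma$ and finite fourth moments. We prove that, for $\nu\ge d+4$, the law of $\mathfrak X^\top\mathfrak X$ is within $O(n^{-1})$ of the Wishart law, uniformly over all convex sets and over all semialgebraic sets of bounded complexity. For $\nu\ge d+3$, the same rate holds in the Wasserstein distance. The summands may be lattice valued. The rate is optimal, and the conditions on $\nu$ are nearly so: the convex bound fails for $\nu<\max(d,5)$, and the Wasserstein bound fails for $\nu\le d+1$. We also obtain the rate $n^{-1}$ for the joint law of $N$ arbitrary quadratic forms whose nonzero linear combinations have rank at least $2N+3$. The case $N=1$ is the finite-dimensional theorem of Götze and Zaitsev. Two applications are given: (i) null distributions of test statistics in MANOVA; and (ii) simultaneous Pearson tests.

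## 1. Introduction

The Wishart distribution is the large-sample reference law for matrices of sums of squares and products. Let $\mathfrak Z_1,\dots,\mathfrak Z_n$ be independent centered $\nu\times d$ random matrices with covariance $I_\nu\otimes\Sigma$, and set

$$\mathfrak X^{(n)}=\frac1{\sqrt n}\sum_{i=1}^n\mathfrak Z_i,\qquad \mathfrak W^{(n)}=(\mathfrak X^{(n)})^\top\mathfrak X^{(n)}.\tag{1.1}$$

Then $\mathfrak W^{(n)}$ converges in law to $\mathfrak W\sim\mathcal W_d(\nu,\Sigma)$. A test based on $\mathfrak W^{(n)}$ rejects when this matrix falls in some set $A$, so its level error is $\mathsf P(\mathfrak W^{(n)}\in A)-\mathsf P(\mathfrak W\in A)$.

Bailly et al. (2026) recently developed Stein's method for the Wishart distribution. Their first application is an explicit bound of order $n^{-1}$ on $\mathsf E[h(\mathfrak W^{(n)})]-\mathsf E[h(\mathfrak W)]$. It requires $h$ to have $5d$ bounded derivatives, eight finite moments, and $\nu>3d-3$. Gaunt and Sutcliffe (2023) obtain related bounds for smooth test functions in the multivariate delta method. Bounds for probabilities can be extracted from such results by smoothing, but with a much slower rate. In this paper, we show that the rate $n^{-1}$ holds for the probabilities themselves.

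### 1.1 Review of the chi-square case

For $d=1$, the problem is to approximate the law of one quadratic form in a sum of independent vectors. It is closely related to counting lattice points in ellipsoids. Esseen (1945) obtained the rate $n^{-\nu/(\nu+1)}$ for balls. Bentkus and Götze (1997) proved the rate $n^{-1}$ for $\nu\ge9$, and Götze and Zaitsev (2014) reached the smallest possible dimension, $\nu=5$. Naumov et al. (2026) give a version for balls whose constant depends only on an effective rank and on regularity parameters. On the side of Stein's method, Gaunt et al. (2017) proved the rate $n^{-1}$ for smooth test functions and asked whether it can be achieved in the Wasserstein distance.

The proofs for probabilities start from Esseen's smoothing inequality, which calls for control of the characteristic function up to frequencies of order $n$. Symmetrization (Götze, 1979) bounds this function by the square root of a theta series, and hence by the square root of the height of a lattice. The height is then averaged using the inequalities of Eskin et al. (1998) and estimates for $\mathrm{SL}_2(\mathbb R)$; see also Buterus et al. (2022).

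For $d\ge2$, these theorems apply to each linear functional of $\mathfrak W^{(n)}$ separately. They do not give its joint law. We are not aware of an earlier $n^{-1}$ bound for the joint law in the convex, Kolmogorov or Wasserstein distance under moment assumptions alone.

### 1.2 Summary of our contributions

Theorem 3.1 gives the rate $n^{-1}$ under four moments, over all convex sets when $\nu\ge d+4$ and in the Wasserstein distance when $\nu\ge d+3$. Theorem 3.2 treats general systems of quadratic forms, and Theorem 3.3 gives lower bounds. The proofs are Fourier analytic and do not use the Stein equation. The constants are effective, but we do not compute them.

There are two obstacles. First, $\mathfrak W^{(n)}$ consists of $N=d(d+1)/2$ quadratic forms, and some of their combinations have rank only $\nu$. The extension of the Bentkus–Götze method to Diophantine systems by Müller (2005) requires rank greater than $8N$, which is quadratic in $d$. We instead prove a sharp determinantal inequality for the symplectic group (Lemma 5.2) and transfer it from one subspace to a whole lattice without loss in $n$ (Lemma 5.4). This bounds the characteristic function in $L^p$ for every $p>2(d+1)/\nu$. Heights associated with symplectic groups have been used to bound theta sums by Marklof and Welsh (2021), and for systems of quadratic forms by Kim and Yeon (2026).

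Second, when $\nu$ is close to $d$, even the Wishart characteristic function is not integrable. Pairing the $L^2$ bound with the Fourier transform of a set loses a factor $\sqrt n$. To recover it, we use the fact that the Fourier transform of a function supported near a hypersurface cannot concentrate on small balls (Lemma 5.5). We then run the lattice argument a second time, with Lebesgue measure replaced by the squared modulus of this transform. The first application of the argument costs $d+1$ degrees of freedom and the second costs $2$. This leads to the condition $\nu>d+3$.

### 1.3 Outline of the paper

Section 2 fixes the notation. Sections 3 and 4 state the main results and the applications. Section 5 contains the lattice estimates. Sections 6 and 7 prove the main results and the applications, respectively.

## 2. Definitions and notation

All vector and matrix spaces carry the Euclidean (Frobenius) norm $\|\cdot\|$, and $\|\Sigma\|_{\rm op}$ is the spectral norm. The space $\mathcal S^d$ of symmetric matrices is identified isometrically with $\mathbb R^N$, $N=d(d+1)/2$. For $\nu\in\mathbb N$, $\mathcal W_d(\nu,\Sigma)$ is the law of $\mathfrak N^\top\mathfrak N$, where the $\nu$ rows of $\mathfrak N$ are independent $\mathcal N_d(0,\Sigma)$ vectors.

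We write $\widehat f(T)=\int e^{-\mathrm i\langle T,y\rangle}f(y)\,\mathrm dy$, and $f_a$ for the dilate of $f$ with $\widehat{f_a}(T)=\widehat f(T/a)$. We fix a smooth probability density $\varphi$ supported in the unit ball of $\mathbb R^N$. Note that $|\widehat\varphi|\ge\cos1$ on the unit ball.

**Distances.** For $\Gamma\subseteq\mathbb R^N$, let $\Gamma_\varepsilon$ be the set of points at distance at most $\varepsilon$ from $\Gamma$. Let $\mathcal R_\kappa$ be the class of Borel sets $A\subseteq\mathbb R^N$ such that

$$\operatorname{vol}\big((\partial A)_\varepsilon\cap B(z,r)\big)\le\kappa\,\varepsilon\,r^{N-1},\qquad z\in\mathbb R^N,\quad 0<\varepsilon\le r\le1.\tag{2.1}$$

This class contains all convex Borel sets once $\kappa$ is large enough in terms of $N$, by Steiner's formula applied to $A\cap B(z,3r)$. It is closed under complements. The convex distance $d_{\rm C}$ is the supremum of the difference of probabilities over convex Borel sets. The Wasserstein distance $d_{\rm W}$ is the supremum of the difference of expectations over $1$-Lipschitz functions.

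**Quadratic maps.** Let $q:\mathbb R^D\to\mathbb R^N$ have quadratic forms as its components. Define symmetric matrices $H_t$, linear in $t\in\mathbb R^N$, by $\langle t,q(x)\rangle=\langle H_tx,x\rangle$. We treat two cases together.

* **(W)** $\mathbb R^D=\mathbb R^{\nu\times d}$, $\mathbb R^N=\mathcal S^d$ and $q(x)=x^\top x$, so that $H_tx=xt$.
* **(G)** $q$ is arbitrary, with $\operatorname{rank}H_t\ge\nu$ for all $t\ne0$. In this case we *define* $d=2N-1$.

In both cases, compactness of the unit sphere gives

$$\det(I+H_t^2)\ge c\,(1+\|t\|)^{2\nu}.\tag{2.2}$$

**Lattices.** Let $\Delta$ be a lattice in $\mathbb R^{2D}$. A subspace $L$ is *rational* if it is spanned by vectors of $\Delta$. Let $v_L$ be the exterior product of a basis of $L\cap\Delta$, with $v_{\{0\}}=1$. The *height* of $\Delta$ is $\alpha(\Delta)=\max_L\|v_L\|^{-1}$. We use two standard facts. For every fixed $a>0$,

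$$\alpha(\Delta)\asymp\#\{z\in\Delta:\|z\|\le a\}\asymp\sum_{z\in\Delta}e^{-a\|z\|^2},\tag{2.3}$$

with constants depending only on $a$ and $D$. Indeed, all three are comparable to $\prod_i\max(1,1/\lambda_i)$, where the $\lambda_i$ are the successive minima; see Schmidt (1968) and Götze and Zaitsev (2014). Also, by Eskin et al. (1998, Lemma 5.6), rational subspaces satisfy

$$\|v_{L\cap L'}\|\,\|v_{L+L'}\|\le\|v_L\|\,\|v_{L'}\|.\tag{2.4}$$

Positive constants $c,C$ may depend on $q$, on $\kappa$ and on auxiliary fixed parameters. They never depend on $n$, on the set $A$, on the lattice, or on the laws of the summands.

## 3. Main results

**Theorem 3.1 (Wishart approximation).** *Let $\Sigma$ be positive definite. Let $\mathfrak Z_1,\dots,\mathfrak Z_n$ be independent centered $\nu\times d$ random matrices such that $\operatorname{vec}(\mathfrak Z_i^\top)$ has covariance $I_\nu\otimes\Sigma$, and put $\beta=\max_i\mathsf E\|\mathfrak Z_i\Sigma^{-1/2}\|^4$. Let $\mathfrak W^{(n)}$ be as in (1.1), and let $\mathfrak W\sim\mathcal W_d(\nu,\Sigma)$.*

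*(i) If $\nu\ge d+4$, then every $A$ with $\Sigma^{-1/2}A\Sigma^{-1/2}\in\mathcal R_\kappa$ satisfies*

$$\big|\mathsf P(\mathfrak W^{(n)}\in A)-\mathsf P(\mathfrak W\in A)\big|\le C_{\nu,d,\kappa}\,\frac\beta n.$$

*In particular, $d_{\rm C}(\mathfrak W^{(n)},\mathfrak W)\le C_{\nu,d}\,\beta/n$.*

*(ii) If $\nu\ge d+3$, then $d_{\rm W}(\mathfrak W^{(n)},\mathfrak W)\le C_{\nu,d}\,\|\Sigma\|_{\rm op}\,\beta/n$.*

The rows of $\mathfrak Z_i$ need not be independent. For $d\ge3$, the range $\nu\ge d+4$ contains the range $\nu>3d-3$ of Bailly et al. (2026).

**Theorem 3.2 (Systems of quadratic forms).** *Let $q=(q_1,\dots,q_N)$ be quadratic forms on $\mathbb R^D$ such that every nontrivial real linear combination has rank at least $\nu$. Let $Z_1,\dots,Z_n$ be independent and centered, with identity covariance and $\mathsf E\|Z_i\|^4\le\beta$. Put $X=n^{-1/2}\sum_iZ_i$, and let $G\sim\mathcal N_D(0,I)$.*

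*(i) If $\nu\ge2N+3$, then $\sup_{A\in\mathcal R_\kappa}|\mathsf P(q(X)\in A)-\mathsf P(q(G)\in A)|\le C_{q,\kappa}\,\beta/n$.*

*(ii) If $\nu\ge2N+2$, then $d_{\rm W}(q(X),q(G))\le C_q\,\beta/n$.*

Any common nonsingular covariance can be absorbed into $q$ by a linear change of variables.

**Theorem 3.3 (Lower bounds).** *Let all entries of the $\mathfrak Z_i$ be independent, with values $-\sqrt2,0,\sqrt2$ taken with probabilities $\frac14,\frac12,\frac14$. Write $d_{\rm C}$ and $d_{\rm W}$ for the distances between $\mathfrak W^{(n)}$ and $\mathfrak W\sim\mathcal W_d(\nu,I_d)$.*

*(i) For all $\nu$ and $d$, $\liminf_n n\,d_{\rm C}>0$ and $\liminf_n n\,d_{\rm W}>0$.*

*(ii) If $\nu<d$, then $d_{\rm C}=1$ for all $n$. If $\nu\le4$, then $\limsup_n n\,d_{\rm C}=\infty$.*

*(iii) If $\nu\le d+1$, then $n\,d_{\rm W}\to\infty$.*

**Remark 3.1.** For $d=1$, the condition in Theorem 3.1(i) is $\nu\ge5$, which is sharp. The Wasserstein question of Gaunt et al. (2017) has a positive answer for $\nu\ge4$ and a negative one for $\nu\le2$.

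**Open problem.** Decide whether the rate $n^{-1}$ holds in the convex distance for $\max(d,5)\le\nu\le d+3$, and in the Wasserstein distance for $\nu=d+2$.

## 4. Applications

### 4.1 Null distributions of test statistics in MANOVA

In a balanced design with $\nu$ groups, $n$ centered observations per group and common covariance $\Sigma$, the matrix $\mathfrak W^{(n)}$ is the uncentered group-mean scatter matrix. The usual between-group matrix for $\nu+1$ groups also has the form (1.1), after applying $\nu$ orthonormal contrasts to the rows.

A map is *semialgebraic* if its graph is defined by finitely many polynomial equations and inequalities. Examples on $\mathcal S^d$ are the vector of ordered eigenvalues, the determinant $\det(I+S)$, and the sphericity ratio $\det S/(\operatorname{tr}S)^d$ (set to $0$ where undefined).

**Corollary 4.1.** *In the setting of Theorem 3.1, let $\nu\ge d+4$ and let $\tau:\mathcal S^d\to\mathbb R^k$ be semialgebraic. Then, with the coordinatewise order on $\mathbb R^k$,*

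$$\sup_{x\in\mathbb R^k}\Big|\mathsf P\big(\tau(\Sigma^{-1/2}\mathfrak W^{(n)}\Sigma^{-1/2})\le x\big)-\mathsf P\big(\tau(\Sigma^{-1/2}\mathfrak W\Sigma^{-1/2})\le x\big)\Big|\le C_{\nu,d,\tau}\,\frac\beta n.$$

Thus, when $\Sigma$ is known, Roy's largest root test and the tests based on the other statistics above have level error $O(n^{-1})$, uniformly in the nominal level. The joint distribution function of all the eigenvalues is approximated at the same rate.

### 4.2 Simultaneous Pearson tests

Suppose that $N$ categorical variables are recorded on each of $n$ independent and identically distributed individuals. The $j$-th variable has $\nu_j+1$ categories with known positive probabilities. Assume that the category indicators, with one category omitted for each variable, have a nonsingular joint covariance.

**Corollary 4.2.** *If $\min_j\nu_j\ge2N+3$, then the vector of the $N$ Pearson statistics is at convex distance $O(n^{-1})$ from its limit law. In particular, a family-wise error rate computed from the limit law is accurate to order $n^{-1}$.*

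## 5. Preliminary lemmas

Throughout this section, we are in case (W) or (G), and $n$ is a power of two. For $m\ge1$ and $t\in\mathbb R^N$, define a linear map of determinant one on $\mathbb R^D\times\mathbb R^D$ by

$$g_{m,t}(x,y)=\big(m^{-1/2}x,\;m^{1/2}(H_tx+y)\big).\qquad\text{Then}\quad g_{k,u}\,g_{m,t}=g_{km,\,t+u/m}.\tag{5.1}$$

Fix $c_0>0$. Let $\Lambda=\Lambda_1\times\Lambda_2$, where $\Lambda_1,\Lambda_2$ are lattices in $\mathbb R^D$ whose nonzero vectors have length at least $c_0$. For a nonzero decomposable $v\in\bigwedge^j\mathbb R^{2D}$, $0\le j\le2D$, put

$$\theta_m(t,v)=m^{-D/2}\|g_{m,t}v\|^{-1},\qquad\psi_m(t)=\max_L\theta_m(t,v_L)=m^{-D/2}\alpha(g_{m,t}\Lambda).$$

Here $L$ ranges over the $\Lambda$-rational subspaces. Write $\psi_m^{(j)}$ for the maximum over those of dimension $j$.

The inverse of $g_{k,0}$ has norm $k^{\min(j,2D-j)/2}$ on $\bigwedge^j$. By (5.1), it follows that

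$$\theta_{km}(t+u/m,v)\le C\,\theta_m(t,v),\qquad k\ge1,\quad\|u\|\le\sqrt N.\tag{5.2}$$

For every $t$, the nonzero vectors of $g_{1,t}\Lambda$ have length at least $c_0$, so $\alpha(g_{1,t}\Lambda)\le C$ by (2.3). The same norm computation, and the choice $L=\{0\}$, therefore give

$$m^{-D/2}\le\psi_m(t)\le C,\qquad\psi_m^{(j)}(t)\le Cm^{-1/2}\quad(j\ne D).\tag{5.3}$$

The first lemma deals with small $t$, where the arithmetic of $\Lambda$ plays no part.

**Lemma 5.1.** *(a) For fixed $a>0$ and $\|t\|\le am^{-1/2}$, we have $\psi_m(t)\le C\det(I+m^2H_t^2)^{-1/2}$.*

*(b) For $s>d$ and $\rho\ge0$, we have $\int_{\|u\|\ge\rho}\det(I+H_u^2)^{-s/(2\nu)}\,\mathrm du\le C(1+\rho)^{d-s}$.*

*Proof.* (a) Apply (2.3) with a small radius $a'$. If $(x,y)\in\Lambda$ and $\|g_{m,t}(x,y)\|\le a'$, then $\|y\|\le Ca'<c_0$, so $y=0$. Hence $x$ lies in the ellipsoid $\|x\|^2/m+m\|H_tx\|^2\le a'^2$, whose semi-axes are all at least $c$. The number of points of $\Lambda_1$ in this ellipsoid is at most $C$ times its volume, that is, at most $Cm^{D/2}\det(I+m^2H_t^2)^{-1/2}$.

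(b) In case (G), use (2.2) and $N\le d$. In case (W), the integrand is $\det(I_d+u^2)^{-s/2}$. Pass to the eigenvalues of $u$, with Jacobian $\prod_{i<j}|\lambda_i-\lambda_j|\le\prod_i(1+\lambda_i^2)^{(d-1)/2}$. It remains to integrate $\prod_i(1+\lambda_i^2)^{(d-1-s)/2}$ over $\max_i|\lambda_i|\ge\rho/\sqrt d$. ∎

The next lemma is a symplectic counterpart of the formula of Furstenberg and Tzkoni (1971) for ellipsoids. It is the source of the linear dependence on $d$ in Theorem 3.1.

**Lemma 5.2.** *Let $c_d=\int_{\mathcal S^d}\det(I_d+u^2)^{-(d+1)/2}\,\mathrm du<\infty$. Every positive definite $2d\times2d$ matrix $\Xi$ satisfies*

$$\int_{\mathcal S^d}\det\big([u,I_d]\,\Xi\,[u,I_d]^\top\big)^{-(d+1)/2}\,\mathrm du\le c_d\,(\det\Xi)^{-(d+1)/4}.$$

*Proof.* By the theorem of Williamson (1936), $\Xi=S\operatorname{diag}(B,B)S^\top$, where $S$ is symplectic and $B$ is a positive diagonal $d\times d$ matrix. Thus $\det B=(\det\Xi)^{1/2}$.

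Write $[u,I_d]S=[E,F]$. The matrix in the integrand is $EBE^\top+FBF^\top$, which is the real part of $P=(E+\mathrm iF)B(E+\mathrm iF)^*$. Concavity of $\log\det$ gives $\det\frac12(P+\overline P)\ge\det P$. So its determinant is at least $(\det\Xi)^{1/2}|\det(E+\mathrm iF)|^2$.

Let $S_{ab}$ be the $d\times d$ blocks of $S$, and put $Z_a=S_{a1}+\mathrm iS_{a2}$. Then $E+\mathrm iF=uZ_1+Z_2$. By the action of the symplectic group on the Siegel upper half-space (Siegel, 1943), $Z_1$ is invertible and $Z_2Z_1^{-1}=u_0+\mathrm iY$, where $u_0\in\mathcal S^d$, $Y$ is positive definite, and $\det Y=|\det Z_1|^{-2}$.

Substitute $u+u_0=Y^{1/2}u'Y^{1/2}$. Then $|\det(E+\mathrm iF)|^2=\det Y\cdot\det(I_d+u'^2)$ and $\mathrm du=(\det Y)^{(d+1)/2}\,\mathrm du'$. The powers of $\det Y$ cancel, and the claim follows. ∎

We now study a single subspace. The product inequality (5.5) below is a version, for one subspace, of the multiplicative inequality of Bentkus and Götze (1997).

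**Lemma 5.3.** *Let $v\ne0$ be decomposable, let $k\ge1$, and put $\varrho(u)=k^{-D/2}\|v\|/\|g_{k,u}v\|$ for $u\in[0,1]^N$.*

*(a) There is $u_0\in[0,1]^N$ such that $\varrho(u)\le C(1+k\|u-u_0\|)^{-\nu/2}$ for all $u\in[0,1]^N$.*

*(b) For $s>d+1$, we have $\int_{[0,1]^N}\varrho(u)^{s/\nu}\,\mathrm du\le Ck^{-N}$.*

*The constants do not depend on $v$ or $k$.*

*Proof.* Take $\|v\|=1$. Let $\Pi$ be the orthogonal projection onto the $j$-dimensional subspace that $v$ represents. Put $M_u(x,y)=H_ux+y$ and $\Xi=I_{2D}+k^2\Pi$.

For $z\in\mathbb R^{2D}$ we have $\|g_{k,u}z\|^2\ge ck^{-1}(\|z\|^2+k^2\|M_uz\|^2)$. Taking determinants of these quadratic forms on the range of $\Pi$ gives

$$\|g_{k,u}v\|^2\ge ck^{-j}\det(I_D+k^2M_u\Pi M_u^\top).$$

Since $I_D\preceq M_uM_u^\top\preceq CI_D$ and $\det\Xi\ge k^{2j}$, we obtain

$$\varrho(u)^{-2}\ge c\,k^D\,\frac{\det(M_u\Xi M_u^\top)}{(\det\Xi)^{1/2}}.\tag{5.4}$$

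Let $\xi=(x,y)$ be a centered Gaussian vector with covariance $\Xi$.

(a) Let $\zeta\sim\mathcal N_D(0,I)$ be independent of $\xi$, and let $\Xi'=\operatorname{Cov}(x\mid M_u\xi)$. The map $\xi\mapsto(x,M_u\xi)$ has determinant one, so $\det\Xi=\det(M_u\Xi M_u^\top)\det\Xi'$. Also $\Xi'\preceq2k^2I$.

For another point $u'$, put $H=H_{u'-u}$, so that $M_{u'}\xi=M_u\xi+Hx$. Since $M_{u'}\Xi M_{u'}^\top\succeq I$,

$$\begin{aligned}2^D\det(M_{u'}\Xi M_{u'}^\top)&\ge\det\operatorname{Cov}(M_{u'}\xi+\zeta\mid M_u\xi)=\det(I+H\Xi'H)\\&=\det\Xi'\,\det(\Xi'^{-1}+H^2)\ge(2k^2)^{-D}\det\Xi'\,\det(I+k^2H^2).\end{aligned}$$

Multiply by $\det(M_u\Xi M_u^\top)$, and use (5.4) at $u$ and $u'$ together with (2.2). This gives

$$\varrho(u)\varrho(u')\le C(1+k\|u-u'\|)^{-\nu}.\tag{5.5}$$

Now let $u'=u_0$ be a maximum point of $\varrho$.

(b) In case (G) we have $s/2>N$, so (a) suffices. In case (W), $\varrho$ is bounded by (a), so it suffices to treat $s=d+1$.

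Let $\xi_a\in\mathbb R^{2d}$ consist of the $a$-th rows of $x$ and $y$. The $a$-th row of $M_u\xi$, written as a column, is $[u,I_d]\xi_a$. Put $\Xi_a=\operatorname{Cov}(\xi_a\mid\xi_1,\dots,\xi_{a-1})$, so that $\det\Xi=\prod_a\det\Xi_a$.

Likewise, $\det(M_u\Xi M_u^\top)$ is the product of the determinants of the covariances of the rows of $M_u\xi$, each conditioned on the preceding rows. Conditioning on all of $\xi_1,\dots,\xi_{a-1}$ can only decrease these covariances. Hence

$$\det(M_u\Xi M_u^\top)\ge\prod_{a=1}^\nu\det\big([u,I_d]\,\Xi_a[u,I_d]^\top\big).$$

Hölder's inequality with $\nu$ equal exponents and Lemma 5.2 now give

$$\int_{\mathcal S^d}\det(M_u\Xi M_u^\top)^{-(d+1)/(2\nu)}\,\mathrm du\le c_d(\det\Xi)^{-(d+1)/(4\nu)}.$$

Insert this in (5.4), and note that $D(d+1)/(2\nu)=N$. ∎

From now on, a *cube* is a half-open dyadic cube $Q\subset\mathbb R^N$ with side $1/m_Q$, where $m_Q\in\{1,2,4,\dots,n\}$, and with lowest corner $t_Q$. Write $\theta(Q,v)=\theta_{m_Q}(t_Q,v)$, and define $\psi(Q)$ and $\psi^{(j)}(Q)$ similarly. By (5.1), $\psi_{m_Q}(t)\asymp\psi(Q)$ for $t\in Q$.

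Write $Q'\prec_kQ$ if $Q'\subseteq Q$ and $m_{Q'}=km_Q$. In that case

$$\theta(Q',v)=\theta(Q,v)\,\varrho(u),\qquad u=m_Q(t_{Q'}-t_Q)\in[0,1]^N,\tag{5.6}$$

where $\varrho$ is the function of Lemma 5.3 for the vector $g_{m_Q,t_Q}v$.

Call a nonnegative function $b$ on cubes *$(p,\gamma)$-admissible* if there is a constant $K$ such that, for all $Q$, all $k$ and all decomposable $v\neq0$,

$$\sum_{Q'\prec_kQ}b(Q')\,\theta(Q',v)^p\le Kk^{-\gamma}\,b(Q)\,\theta(Q,v)^p.\tag{5.7}$$

By (5.1), $\varrho$ varies by at most a constant factor on cubes of side $1/k$. Lemma 5.3(b) therefore shows that $b=\operatorname{vol}$ is $(s/\nu,N)$-admissible for every $s>d+1$.

**Lemma 5.4.** *Let $b$ be $(p,\gamma)$-admissible, and let $p'>p>0$ and $\varepsilon>0$. For every cube $Q_0$, with $m=m_{Q_0}$,*

$$\sum_{Q\prec_{n/m}Q_0}b(Q)\,\psi(Q)^{p'}\le C\,m^\varepsilon\Big(\frac mn\Big)^\gamma b(Q_0)\,\psi(Q_0)^{p'}.$$

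*The constant depends on $b$ only through $K$, $p$ and $\gamma$.*

*Proof.* **Step 1: A bound with a small loss.** Following the scheme of Eskin et al. (1998), we first show that, for all $k$,

$$\sum_{Q\prec_kQ_0}b(Q)\,\psi(Q)^p\le Ck^{\varepsilon-\gamma}b(Q_0)\,\psi(Q_0)^p.\tag{5.8}$$

Fix a power of two $k_0$ with $k_0^\varepsilon\ge2K$. There is a constant $\omega$ such that $\omega^{-1}\le\theta(Q',v)/\theta(Q,v)\le\omega$ whenever $Q'\prec_kQ$ and $k\le k_0$. For such $k$, (5.7) with $v=1$ gives $\sum_{Q'\prec_kQ}b(Q')\le Cb(Q)$.

Let $L$ attain $\psi^{(j)}(Q)$. There are two possibilities.

* Every other rational $L'$ of dimension $j$ has $\theta(Q,v_{L'})\le\omega^{-2}\theta(Q,v_L)$. Then $L$ also attains $\psi^{(j)}(Q')$ for all $Q'\prec_{k_0}Q$, and (5.7) applies.
* Some $L'\ne L$ violates this inequality. Then (2.4) gives $\psi^{(j)}(Q)^2\le\omega^2\psi^{(j-i)}(Q)\psi^{(j+i)}(Q)$, with $i=j-\dim(L\cap L')\ge1$.

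In either case,

$$\sum_{Q'\prec_{k_0}Q}b(Q')\psi^{(j)}(Q')^p\le b(Q)\Big\{Kk_0^{-\gamma}\psi^{(j)}(Q)^p+C\max_{i\ge1}\big(\psi^{(j-i)}(Q)\psi^{(j+i)}(Q)\big)^{p/2}\Big\},$$

where the last term is absent for $j=0$ and $j=2D$.

For $0<\eta<1$, put $\Phi(Q)=\sum_j\eta^{j(2D-j)}\psi^{(j)}(Q)^p$. The value of $j(2D-j)$ exceeds the average of its values at $j\pm i$ by $i^2$. Hence

$$\eta^{j(2D-j)}\big(\psi^{(j-i)}\psi^{(j+i)}\big)^{p/2}\le\eta\,\Phi.$$

For a small enough fixed $\eta$, we get

$$\sum_{Q'\prec_{k_0}Q}b(Q')\Phi(Q')\le2Kk_0^{-\gamma}b(Q)\Phi(Q)\le k_0^{\varepsilon-\gamma}b(Q)\Phi(Q).$$

Iterate this inequality. A last step of ratio less than $k_0$ costs only a constant. Since $\Phi\asymp\psi^p$, this proves (5.8).

**Step 2: Removal of the loss.** For $\lambda$ an integer power of two, let $\mathcal E_\lambda$ be the set of $Q\prec_{n/m}Q_0$ with $\lambda\le\psi(Q)<2\lambda$. By (5.2) and (5.3), it is empty unless $\lambda\le C\psi(Q_0)\le C'$.

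Let $m_1$ be the least power of two that is at least $\max(m,C_1\lambda^{-2})$, where $C_1$ is a large constant. Then $m_1/m\le C\lambda^{-2}$. We claim that

$$\sum_{Q\in\mathcal E_\lambda}b(Q)\psi(Q)^p\le C\lambda^{-2\varepsilon}(m/n)^\gamma\,b(Q_0)\psi(Q_0)^p.\tag{5.9}$$

If $m_1\ge n$, this follows from (5.8). Otherwise, fix $Q_1\prec_{m_1/m}Q_0$.

Suppose that $Q\in\mathcal E_\lambda$ lies in $Q_1$, and that $L$ attains $\psi(Q)$. By (5.2), $\theta(Q_1,v_L)\ge c\lambda$. By (5.3), and since $C_1$ is large, this forces $\dim L=D$. If two distinct subspaces arose in this way within $Q_1$, then (2.4) and (5.3) would give

$$c^2\lambda^2\le\psi^{(D-i)}(Q_1)\,\psi^{(D+i)}(Q_1)\le C/m_1$$

for some $i\ge1$. This is false for large $C_1$.

So a single subspace attains $\psi(Q)$ for all $Q\in\mathcal E_\lambda$ inside $Q_1$. One application of (5.7) bounds their contribution by $K(m_1/n)^\gamma b(Q_1)\psi(Q_1)^p$. Summing over $Q_1$ with (5.8) proves (5.9).

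We may assume that $2\varepsilon<p'-p$. Multiply (5.9) by $(2\lambda)^{p'-p}$ and sum over $\lambda\le C\psi(Q_0)$. This gives the stated bound with $\psi(Q_0)^{-2\varepsilon}$ in place of $m^\varepsilon$. By (5.3), $\psi(Q_0)^{-2\varepsilon}\le m^{D\varepsilon}$, and $\varepsilon$ is arbitrary. ∎

Our second admissible function comes from the test set. The estimate (5.11) below is a local form of a trace inequality of the kind proved by Agmon and Hörmander (1976).

**Lemma 5.5.** *Let $A\in\mathcal R_\kappa$ and $\Gamma=\partial A$. Let $f\in L^2(\mathbb R^N)$ vanish outside $\Gamma_{2/n}$, and put*

$$b_f(Q)=\int|\widehat f(T)|^2\,\big(1+m_Q\|T/n-t_Q\|\big)^{-N-1}\,\mathrm dT.$$

*Then*

$$\sum_{Q'\prec_kQ}b_f(Q')\le Cb_f(Q),\qquad b_f(Q')\le Ck^{-1}b_f(Q)\quad(Q'\prec_kQ).\tag{5.10}$$

*Moreover, $b_f$ is $(s/\nu,1)$-admissible for every $s>2$, with a constant that does not depend on $f$ or $n$.*

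*Proof.* The first inequality in (5.10) holds pointwise for the weights. If $m_Q\|T/n-t_Q\|\le2\sqrt N$, the weights of the cubes $Q'$ have a bounded sum. Otherwise, each of these $k^N$ weights is at most $Ck^{-N-1}$ times the weight of $Q$.

For the second inequality, we show that, for all $T_0$ and $1\le\rho\le S\le n$,

$$\int_{\|T-T_0\|\le\rho}|\widehat f|^2\,\mathrm dT\le C\,\frac\rho S\int|\widehat f(T)|^2\big(1+\|T-T_0\|/S\big)^{-N-1}\,\mathrm dT.\tag{5.11}$$

The function $f^\sharp=(e^{-\mathrm i\langle T_0,\cdot\rangle}f)*\varphi_S$ vanishes outside $\Gamma_{3/S}$. By Plancherel's theorem, the left side of (5.11) is at most $C\|f^\sharp*\varphi_\rho\|_2^2$, and $\|f^\sharp\|_2^2$ is at most $C$ times the integral on the right. By the Cauchy–Schwarz inequality,

$$|f^\sharp*\varphi_\rho|^2\le(\mathbf 1_{\Gamma_{3/S}}*\varphi_\rho)\,(|f^\sharp|^2*\varphi_\rho).$$

The first factor is at most $C\rho/S$. This follows from (2.1) if $3\rho\le S$, and is trivial otherwise. Integrating proves (5.11).

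Now take $S=n/m_Q$ and $T_0=nt_{Q'}$. The weight of $Q'$ is at most

$$C\sum_{1\le2^i\le k}2^{-i(N+1)}\mathbf 1\{\|T-T_0\|\le2^iS/k\}+Ck^{-N-1}(1+\|T-T_0\|/S)^{-N-1}.$$

The function $(1+\|T-T_0\|/S)^{-N-1}$ is comparable to the weight of $Q$. So (5.11) gives the second inequality in (5.10).

Finally, use (5.6) and Lemma 5.3(a). The cubes $Q'\prec_kQ$ with $k\|u-u_0\|\le2^i$ are covered by a bounded number of subcubes of $Q$ of relative side $\min(1,2^i/k)$. By (5.10), their total $b_f$-mass is at most $C2^ik^{-1}b_f(Q)$. Therefore

$$\sum_{Q'\prec_kQ}b_f(Q')\varrho(u)^{s/\nu}\le Ck^{-1}b_f(Q)\sum_{i\ge0}2^{i(1-s/2)},$$

and the series converges for $s>2$. ∎

We can now bound the high-frequency integral that arises in Section 6.

**Proposition 5.6.** *Let $R_0=n^{2/5}$. For $f\in L^2(\mathbb R^N)$, put*

$$\mathcal I(f)=\int_{\|T\|\ge R_0}|\widehat f(T)|\,|\widehat\varphi(T/n)|\,\psi_n(T/n)^{1/2}\,\frac{\mathrm dT}{\|T\|}.$$

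*(i) If $\nu\ge d+3$, then $\mathcal I(f)\le Cn^{-1}\|f\|_2$.*

*(ii) If $\nu\ge d+4$ and $f$ is as in Lemma 5.5, then $\mathcal I(f)\le Cn^{-3/2}\|f\|_2$.*

*Proof.* Normalize $\|f\|_2=1$, and abbreviate $\psi=\psi_n(T/n)$. For $R$ a power of two with $R_0/2\le R\le n$, let $\Omega_R=\{R\le\|T\|<2R\}$ and $\delta=R/n$.

In case (ii), the set $\Omega_R/n$ lies in a bounded number of cubes $Q$ of side $\delta$. Each has $b_f(Q)\le C\delta$, by (5.10) and Plancherel's theorem. In particular, $\int_{\Omega_R}|\widehat f|^2\le C\delta$.

**Step 1: The range $R\le\sqrt n$.** Lemma 5.1 gives $\int_{\Omega_R}\psi\le CR^{d-\nu}$. By the Cauchy–Schwarz inequality, $\Omega_R$ contributes at most $CR^{-1+(d-\nu)/2}\le CR^{-5/2}$ in case (i). In case (ii), it contributes at most $Cn^{-1/2}R^{(d-\nu-1)/2}\le Cn^{-1/2}R^{-5/2}$. Since $R_0^{-5/2}=n^{-1}$, the sums over $R$ have the required size.

**Step 2: The range $\sqrt n<R\le n$.** Put $m=\delta^{-2}$, and cover $\Omega_R/n$ by the cubes $Q_0$ of side $1/m$ that meet it. Every $t$ in such a cube satisfies $\|t\|\le Cm^{-1/2}$ and $m\|t\|\ge\delta^{-1}-\sqrt N$. Lemma 5.1(a) and (2.2) give

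$$\psi(Q_0)\le C\det(I+m^2H_t^2)^{-1/2}\le C\delta^\nu,\qquad t\in Q_0.$$

Let $s>d+1$. Apply Lemma 5.4 with $b=\operatorname{vol}$ and $p'=s/\nu$, and then Lemma 5.1(b). This gives

$$\int_{\Omega_R}\psi^{s/\nu}\,\mathrm dT\le Cm^{\varepsilon+N}\sum_{Q_0}\operatorname{vol}(Q_0)\,\psi(Q_0)^{s/\nu}\le C\delta^{s-d-2\varepsilon}.\tag{5.12}$$

In case (i), take $s=\nu$. The contribution of $\Omega_R$ is at most

$$CR^{-1}\delta^{(\nu-d)/2-\varepsilon}\le Cn^{-1}\delta^{1/2-\varepsilon}.$$

In case (ii), take $s=d+\frac32$ and $s'=\nu-s>2$. By (5.10), $\sum_{Q_0}b_f(Q_0)\le C\delta$. Lemma 5.4 with $b=b_f$ and $p'=s'/\nu$ gives

$$\int_{\Omega_R}|\widehat f|^2\psi^{s'/\nu}\,\mathrm dT\le Cm^\varepsilon\,\frac mn\,\delta^{s'}\sum_{Q_0}b_f(Q_0)\le Cn^{-1}\delta^{s'-1-2\varepsilon}.\tag{5.13}$$

Apply the Cauchy–Schwarz inequality to $\psi^{s/(2\nu)}\cdot|\widehat f|\psi^{s'/(2\nu)}$, and use (5.12) and (5.13). The contribution of $\Omega_R$ is at most

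$$CR^{-1}n^{-1/2}\delta^{(\nu-d-1)/2-2\varepsilon}\le Cn^{-3/2}\delta^{1/2-2\varepsilon}.$$

With $\varepsilon=1/8$, both bounds are summable over dyadic $\delta\le1$.

**Step 3: The range $\|T\|\ge n$.** For every unit cube $Q_0$, Lemma 5.4 with $m=1$ and (5.3) give $\int_{nQ_0}\psi^{s/\nu}\le C$. In case (ii), they also give $\int_{nQ_0}|\widehat f|^2\psi^{s'/\nu}\le C/n$. Apply the Cauchy–Schwarz inequality as in Step 2, using $\|T\|^{-1}\le n^{-1}$ and $\sum_{Q_0}\sup_{Q_0}|\widehat\varphi|<\infty$. ∎

## 6. Proofs of the main results

### 6.1 Proof of Theorems 3.1 and 3.2

Replacing $\mathfrak Z_i$ by $\mathfrak Z_i\Sigma^{-1/2}$ reduces Theorem 3.1 to $\Sigma=I_d$. Both theorems then assert the same bounds for $q(X)$, in cases (W) and (G) respectively. The hypotheses are $\nu\ge d+4$ for sets and $\nu\ge d+3$ for Lipschitz functions.

**Step 1: Grouping and truncation.** We have $\beta\ge1$, and the claims are trivial if $n/\beta$ is bounded. Otherwise, let $m$ be the power of two in $(n/(2\beta),n/\beta]$. Split the summands into $m$ groups with sizes in $[n/(2m),2n/m]$, and let $Y_i$ be $\sqrt{m/n}$ times the sum of the $i$-th group. Then $X=m^{-1/2}\sum_iY_i$, and

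$$\mathsf EY_i=0,\qquad\operatorname{Cov}Y_i=\sigma_i^2I,\qquad\tfrac12\le\sigma_i^2\le2,\qquad\sum_i\sigma_i^2=m,\qquad\mathsf E\|Y_i\|^4\le2+12D^2.$$

Rename $m$ as $n$. It suffices to prove bounds $C/n$ for such arrays when $n$ is a large power of two.

Put $\bar Y_i=Y_i\mathbf 1\{\|Y_i\|\le\sqrt n\}$ and $\bar X=n^{-1/2}\sum_i\bar Y_i$. The fourth moment bound gives

$$\mathsf P(X\ne\bar X)\le C/n,\qquad\mathsf E\|Y_i-\bar Y_i\|\le Cn^{-3/2},\qquad\mathsf E\|Y_i-\bar Y_i\|^2\le C/n.\tag{6.1}$$

Hence $\mathsf E\|X-\bar X\|^2\le C/n$. On the event $\{Y_i\ne\bar Y_i\}$, the sum $\bar X$ coincides with the sum of the other truncated terms, which is independent of $Y_i$. Therefore

$$\mathsf E\big[\|X-\bar X\|\,\|\bar X\|\big]\le Cn^{-1/2}\sum_i\mathsf E\|Y_i-\bar Y_i\|\le C/n.$$

It follows that

$$\mathsf E\|q(X)-q(\bar X)\|\le C/n.\tag{6.2}$$

**Step 2: Test functions.** We consider two types of function $h$ on $\mathbb R^N$.

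* Type L: $h$ is $1$-Lipschitz with $h(0)=0$.
* Type S: $h(y)=\min\{1,(2-n\operatorname{dist}(y,A))_+\}$, where $A\in\mathcal R_\kappa$. We write $\Gamma=\partial A$.

Put $w(y)=(1+\|y\|^2)^{N+1}$, $h_0=h/w$ and $\tilde h=w\cdot(h_0*\varphi_n)$. Since $w(y)/w(y')=1+O(1/n)$ when $\|y-y'\|\le1/n$,

$$|\tilde h(y)-(h*\varphi_n)(y)|\le C(1+\|y\|)/n.\tag{6.3}$$

We can write $\nabla h_0=f+f'$, with $\|f\|_2\le C$, as follows. For type L, take $f'=0$. For type S, take $f'=w^{-1}\nabla h$. This function vanishes outside $\Gamma_{2/n}$, and $\|f'\|_2^2\le Cn$ by (2.1). In both cases

$$|\widehat{h_0}(T)|\le\big(\|\widehat f(T)\|+\|\widehat{f'}(T)\|\big)/\|T\|,\qquad|\widehat{h_0}(T)|\le C.\tag{6.4}$$

Let $J$ be a Schwartz function on $\mathbb R^N$ with $\widehat J=1$ on the unit ball. Define the low-frequency part of $\tilde h\circ q$ by

$$F(x)=w(q(x))\,(h_0*\varphi_n*J_{R_0})(q(x)),\qquad R_0=n^{2/5}.$$

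The function $F$ is even. We have $|h_0(y)|\le C(1+\|y\|)/w(y)$, and all derivatives of $w$ are $O(w)$. Placing the derivatives of the convolution on $J_{R_0}$, we obtain

$$\|\nabla^kF(x)\|\le C_kR_0^k(1+\|x\|)^{k+2},\qquad k\ge0.\tag{6.5}$$

**Step 3: Low frequencies.** We show that

$$\mathsf EF(\bar X)=\mathsf EF(G)+O(1/n).\tag{6.6}$$

Let $\xi\in\mathbb C^D$ satisfy $\|\operatorname{Im}\xi\|\le1$ and $\|\xi\|\le2c_1\sqrt n$, with $c_1$ small. Dot products below are bilinear. Since $\|\bar Y_j\|\le\sqrt n$, Taylor's formula and (6.1) give

$$\log\mathsf Ee^{\mathrm i\xi\cdot\bar Y_j/\sqrt n}=-\frac{\sigma_j^2\,\xi\cdot\xi}{2n}-\frac{\mathrm i\,\mathsf E(\xi\cdot\bar Y_j)^3}{6n^{3/2}}+O\Big(\frac{(1+\|\xi\|)^4}{n^2}\Big).$$

Taking $\xi$ purely imaginary shows that every partial sum of the $\bar Y_j/\sqrt n$ has a bounded exponential moment, and hence bounded moments of all orders.

After summing over $j$, the last two terms total at most $\|\xi\|^2/4+C$ in modulus. Exponentiating gives

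$$\mathsf Ee^{\mathrm i\xi\cdot\bar X}=e^{-\xi\cdot\xi/2}\big(1+n^{-1/2}P_3(\xi)\big)+O\big(n^{-1}e^{-\|\xi\|^2/8}\big),$$

where $P_3$ is a homogeneous cubic polynomial with bounded coefficients. By Cauchy's estimates, each derivative of the remainder is $O(n^{-1}e^{-\|\xi\|^2/16})$ for real $\xi$ with $\|\xi\|\le c_1\sqrt n$.

Let $J'$ be an even Schwartz function on $\mathbb R^D$ whose Fourier transform is supported in the unit ball and equals $1$ near the origin. Put $a=c_1\sqrt n$, and let $p_n$ be the convolution of the law of $\bar X$ with $J'_a$. The expansion above, Fourier inversion and integration by parts give

$$p_n(x)=(2\pi)^{-D/2}e^{-\|x\|^2/2}+o_n(x)+O\big(n^{-1}(1+\|x\|)^{-D-3}\big),$$

where $o_n$ is an odd Schwartz function. Since $F$ is even and $|F(x)|\le C(1+\|x\|)^2$,

$$\mathsf E(F*J'_a)(\bar X)=\int Fp_n=\mathsf EF(G)+O(1/n).$$

All moments of $J'$ of positive order vanish. So (6.5) and Taylor's formula of order ten give

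$$|F*J'_a-F|(x)\le C(R_0/\sqrt n)^{10}(1+\|x\|)^{12}=Cn^{-1}(1+\|x\|)^{12}.$$

This proves (6.6).

**Step 4: Reduction to lattices.** We show that there is a random lattice $\Lambda$ as in Section 5, with $c_0$ depending only on $D$ and with a law that does not depend on $T$, such that

$$\big|\mathsf E\big[w(q(\bar X))e^{\mathrm i\langle T,q(\bar X)\rangle}\big]\big|\le C\,\mathsf E\big[\psi_n(T/n)^{1/2}\big]+Ce^{-cn}.\tag{6.7}$$

This step adapts the symmetrization and discretization of Götze (1979), Bentkus and Götze (1997), and Götze and Zaitsev (2014). Put $t=T/n$.

The polynomial $w\circ q$ has degree at most $4N+4$. Split the indices into $4N+5$ nearly equal blocks, and expand $w(q(\bar X))$ into monomials in the coordinates of the block sums. Each monomial omits some block, and has bounded absolute expectation by Step 3. Condition on the other blocks. It then suffices to bound $|\mathsf E\exp\{\mathrm i\langle t,q(S+z)\rangle\}|$, uniformly in $z\in\mathbb R^D$, where $S$ is the sum of the $\bar Y_i$ over one block.

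Realize $\bar Y_i$ as $\frac12(Y_i'+Y_i'')+\epsilon_ia_i$, where $Y_i',Y_i''$ are independent copies of $\bar Y_i$, $a_i=\frac12(Y_i'-Y_i'')$, and the $\epsilon_i$ are independent random signs. The vector $a_i$ has covariance at least $I/8$ and a bounded fourth moment. By the Paley–Zygmund and Markov inequalities, every unit vector $e$ satisfies

$$\mathsf P\big(|\langle e,a_i\rangle|\ge\tfrac14,\ \|a_i\|\le C\big)\ge c.$$

Divide the block into groups of $D$ indices. Call a group *good* if its vectors $a_i$ have norm at most $C$ and determinant at least $4^{-D}$ in modulus. Choose $e$ successively orthogonal to the preceding vectors of the group. This shows that each group is good with probability at least $c^D$.

Hence, outside an event of probability $Ce^{-cn}$, there are at least $2m$ good groups, for a fixed even integer $m\asymp n$. Condition on everything except the signs in the first $2m$ good groups. Up to a constant vector, $S=U+V$, where

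$$U=\sum_{l=1}^m\sum_{k=1}^D\epsilon_{lk}a_{lk},\qquad V=\sum_{j=1}^m\sum_{k=1}^D\epsilon'_{jk}a'_{jk}.$$

The phase has the form $\phi_1(U)+\phi_2(V)+2\langle H_tU,V\rangle$. Let $E$ be the conditional expectation of its exponential, and let $\tilde U$ be the difference of two independent copies of $U$. The Cauchy–Schwarz inequality in $V$, followed by Hölder's inequality, gives

$$|E|^2\le\mathsf E\prod_{j,k}\big|\cos(2\langle H_t\tilde U,a'_{jk}\rangle)\big|\le\prod_{j=1}^m\Big(\mathsf E\prod_k\cos^m(2\langle H_t\tilde U,a'_{jk}\rangle)\Big)^{1/m}.$$

Let $V_j=\sum_k\eta_ka'_{jk}$, where the $\eta_k$ are independent sums of $m$ random signs. The $j$-th expectation on the right equals

$$\mathsf Ee^{2\mathrm i\langle H_t\tilde U,V_j\rangle}=\mathsf E\prod_{l,k}\cos^2(2\langle a_{lk},H_tV_j\rangle).$$

A second application of Hölder's inequality yields

$$|E|^2\le\prod_{j,l=1}^mE_{jl}^{1/m^2},\qquad E_{jl}=\mathsf E\prod_k\cos^{2m}(2\langle a_{lk},H_tV_j\rangle).$$

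By the arithmetic–geometric mean inequality, $|E|\le m^{-2}\sum_{j,l}E_{jl}^{1/2}$.

For given $j$ and $l$, define

$$\Lambda_1=\sum_k\mathbb Za'_{jk},\qquad\Lambda_2=\{y:\langle a_{lk},y\rangle\in\tfrac\pi2\mathbb Z\text{ for all }k\}.$$

Since the groups are good, the nonzero vectors of both lattices have length at least a constant $c_0$. The standard bound for binomial probabilities gives $\mathsf P(V_j=x)\le Cn^{-D/2}e^{-c\|x\|^2/n}$ for $x\in\Lambda_1$. Also,

$$\prod_k\cos^{2m}(2\langle a_{lk},y\rangle)\le e^{-cn\operatorname{dist}(y,\Lambda_2)^2}.$$

Therefore, by (2.3),

$$E_{jl}\le Cn^{-D/2}\sum_{z\in\Lambda_1\times\Lambda_2}e^{-c\|g_{n,t}z\|^2}\le C\psi_n(t).$$

Averaging over the block, the conditioning, $j$ and $l$ proves (6.7). On the exceptional event we may take any fixed admissible lattice.

**Step 5: Conclusion.** By Fourier inversion,

$$\big|\mathsf E\tilde h(q(\bar X))-\mathsf EF(\bar X)\big|\le C\int_{\|T\|\ge R_0}|\widehat{h_0}(T)|\,|\widehat\varphi(T/n)|\,\big|\mathsf E[w(q(\bar X))e^{\mathrm i\langle T,q(\bar X)\rangle}]\big|\,\mathrm dT.$$

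Insert (6.4) and (6.7), and apply Proposition 5.6 to the components of $f$ and $f'$. The right side is at most

$$Cn^{-1}\|f\|_2+Cn^{-3/2}\|f'\|_2+Cn^Ne^{-cn}\le C/n.$$

Together with (6.6), this gives $\mathsf E\tilde h(q(\bar X))=\mathsf EF(G)+O(1/n)$.

The function $F$ does not depend on the array. We may therefore apply the same conclusion to standard Gaussian $Y_i$, whose sum we denote by $G$ and whose truncated sum we denote by $\bar G$. Thus

$$\big|\mathsf E\tilde h(q(\bar X))-\mathsf E\tilde h(q(\bar G))\big|\le C/n.\tag{6.8}$$

For type L, we have $|h*\varphi_n-h|\le1/n$. So (6.2), (6.3) and (6.8) prove the Wasserstein bounds.

For type S, we have $\mathbf 1_A\le h*\varphi_n\le\mathbf 1_A+\mathbf 1_{\Gamma_{3/n}}$. So (6.1), (6.3) and (6.8) give

$$\mathsf P(q(X)\in A)\le\mathsf P(q(G)\in A)+\mathsf P(q(G)\in\Gamma_{3/n})+C/n.$$

The vector $q(G)$ has a density bounded by $C/w$. In case (W), this is clear from the Wishart density, since $\nu\ge d+1$. In case (G), $\mathsf E[w(q(G))e^{\mathrm i\langle T,q(G)\rangle}]$ equals $\det(I-2\mathrm iH_T)^{-1/2}$ times a polynomial in the bounded matrix $(I-2\mathrm iH_T)^{-1}$. By (2.2), it is $O((1+\|T\|)^{-\nu/2})$, which is integrable because $\nu>2N$.

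Summing (2.1) over unit balls now gives $\mathsf P(q(G)\in\Gamma_{3/n})\le C/n$. The reverse inequality follows by replacing $A$ with its complement. ∎

### 6.2 Proof of Theorem 3.3

Here $\mathfrak W^{(n)}=(2/n)\mathfrak K^\top\mathfrak K$, where $\mathfrak K$ has independent integer entries with $\mathsf P(\mathfrak K_{ab}=x)=4^{-n}\binom{2n}{n+x}$.

(i) The entry $\mathfrak W^{(n)}_{11}$ lies in $(2/n)\mathbb Z$, whereas $\mathfrak W_{11}\sim\chi^2_\nu$. Use the convex set $\{2<S_{11}<2+2/n\}$ and the Lipschitz function $\operatorname{dist}(S_{11},(2/n)\mathbb Z)$.

(ii) Let $\nu<d$, and let $A$ be the convex hull of the finite support of $\mathfrak W^{(n)}$. The range of a positive combination of nonnegative definite matrices is the sum of their ranges. So the range of every matrix in $A$ is spanned by integer vectors. The range of $\mathfrak W$ is a uniformly distributed $\nu$-dimensional subspace, which almost surely does not have this property. Hence $d_{\rm C}=1$.

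Now let $\nu\le4$, and let $r_\nu(n)$ be the number of representations of $n$ as a sum of $\nu$ squares. The hyperplane $\{S_{11}=2\}$ has Wishart measure zero, while

$$n\,\mathsf P(\mathfrak W^{(n)}_{11}=2)\ge c\,n^{1-\nu/2}r_\nu(n).$$

The right side is unbounded. For $\nu=1$, take $n$ to be a square. For $\nu=2$, use $r_2(5^j)=4(j+1)$. For $\nu=4$, use Jacobi's formula $r_4(n)=8\sum_{k\mid n}k$ for odd $n$. For $\nu=3$, a bound $r_3(n)=O(\sqrt n)$ would imply $r_4(n)=\sum_jr_3(n-j^2)=O(n)$, which is false.

(iii) By passing to the leading $\nu\times\nu$ corner if $\nu<d$, we may assume that $\nu\in\{d,d+1\}$. Then $\mathfrak W$ has a density, and $\mathfrak W^{(n)}\in(2/n)\mathcal G$, where

$$\mathcal G=\{K^\top K:K\in\mathbb Z^{(d+1)\times d}\}.$$

We use a local obstruction, as in the classical case of sums of two squares. Let $\ell\equiv3\pmod4$ be prime. Let $S=K^\top K\in\mathcal G$, and let $S_0$ be its leading $(d-1)\times(d-1)$ corner, with $\det S_0=1$ if $d=1$. Suppose that $\det S_0$ is a nonzero square modulo $\ell$.

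Over $\mathbb Z_\ell$, the first $d-1$ columns of $K$ then span an orthogonal direct summand of $\mathbb Z_\ell^{d+1}$. Its complement $M$ has rank two, and its determinant is a nonzero square modulo $\ell$. Since $-1$ is not a square modulo $\ell$, the form on $M$ is anisotropic modulo $\ell$. Its nonzero values therefore have even valuation.

Now $\det S/\det S_0$ is the value of this form at the projection of the last column of $K$ onto $M$. Hence $\det S$ cannot have $\ell$-adic valuation one.

Among integer symmetric matrices modulo $\ell^2$, this excludes a proportion at least $3^{1-d}(\ell-1)/\ell^2$. To see this, choose the diagonal entries successively. Each of the first $d-1$ leading minors is a nonzero square modulo $\ell$ with conditional probability at least $1/3$, and the last Schur complement is uniform modulo $\ell^2$.

The sum of $1/\ell$ over primes $\ell\equiv3\pmod4$ diverges. By the Chinese remainder theorem, $\mathcal G$ is therefore contained in periodic sets of integer matrices of arbitrarily small density. Since $\mathfrak W$ has a density, it follows that $\mathsf P(\operatorname{dist}(n\mathfrak W/2,\mathcal G)\le L)\to0$ for every fixed $L$. The $1$-Lipschitz function $\operatorname{dist}(\cdot,(2/n)\mathcal G)$ then shows that $n\,d_{\rm W}\to\infty$. ∎

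## 7. Proofs of the application results

### 7.1 Proof of Corollary 4.1

By the Tarski–Seidenberg theorem, $\{(S,x):\tau(S)\le x\}$ is semialgebraic. Each set $\{S:\tau(S)\le x\}$ is thus defined by a number of polynomials, and by degrees, that are bounded independently of $x$. Its boundary lies in the zero set of the product of those polynomials that are not identically zero.

Wongkew (1993) proved that the $\varepsilon$-neighborhood of the zero set of a nonzero polynomial meets any ball of radius $r\ge\varepsilon$ in volume at most $C\varepsilon r^{N-1}$, where $C$ depends only on $N$ and the degree. So all these sets belong to one class $\mathcal R_\kappa$, and Theorem 3.1(i) applies. ∎

### 7.2 Proof of Corollary 4.2

The $j$-th Pearson statistic is a positive definite quadratic form in the $j$-th block of the normalized sum of the centered indicators. The blocks are disjoint, so every nontrivial combination of these forms has rank at least $\min_j\nu_j$. Standardizing the joint covariance preserves ranks, and Theorem 3.2(i) applies. The acceptance region of simultaneous tests is a rectangle, which is convex. ∎
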